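# Crystalline lattices as degenerations of étale lattices

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Milne conjectured, and Vasiu proved, that the étale and crystalline lattices of a $p$-divisible group over $W(k)$, $p>2$, are isomorphic together with their tensors. This fails over ramified bases and in higher weights. We determine what replaces it. For a split simply connected group $G$, the crystalline lattices attached to a fixed étale lattice by $G$-valued crystalline representations are exactly the points in the closure of its orbit in the Witt vector affine Grassmannian. For arbitrary tensors, weights in $[0,h]$, and ramification index $e$, the two lattices differ, after extending scalars, by an isogeny killed by $p^{h\delta(e)}$. The constant $\delta(e)=\log_pe+O(1)$ is explicit, and it is optimal along the cyclotomic tower. For $p$-divisible groups with split reductive structure, Milne's isomorphism exists over all ramified bases only at parahoric level.

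## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Put $W:=W(k)$ and $B:=W[\frac1p]$. Fix an algebraic closure $\bar B$ of $B$, with ring of integers $\bar W$. The letter $K$ denotes a finite extension of $B$ inside $\bar B$. We put $e:=[K:B]$ and $\mathrm{Gal}(K):=\mathrm{Gal}(\bar B/K)$. Valuations are normalized by $v(p)=1$, and $\chi$ is the cyclotomic character. For a finite free module $P$ put $\mathcal T(P):=\bigoplus_{i,j}P^{\otimes i}\otimes P^{*\otimes j}$. A ring used as a lower index denotes extension of scalars.

**1.1. On lattices endowed with tensors.** Let $T$ be a stable $\mathbb Z_p$-lattice in a crystalline representation of $\mathrm{Gal}(K)$. Its *weights* are the jumps of the Hodge filtration; thus $\mathbb Z_p(-1)$ has weight $1$. Integral $p$-adic Hodge theory attaches to $T$ a $W$-lattice $M(T)$ in $D_{\rm cris}(T[\frac1p])$, compatibly with tensor products, duals, and enlargement of $K$ (see Subsection 2.2). If $T=H^1(D)$ is the dual of the Tate module of a $p$-divisible group $D$ over $O_K$, then $M(T)$ is the Dieudonné module of $D_k$.

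Galois invariant tensors $v_\alpha\in\mathcal T(T)[\frac1p]$ give tensors $t_\alpha\in\mathcal T(M(T))[\frac1p]$. Milne's conjecture asks for an isomorphism
$$(M(T),(t_\alpha))\xrightarrow{\sim}(T_W,(v_\alpha)).\tag{1}$$
It exists for $p$-divisible groups if $e=1$ and $p>2$ ([Va, Thm. 1.2]), but not in general ([Va, Subsect. 5.6]). We ask which left-hand sides can occur once the right-hand side is given.

Let $\mathcal G$ be a split reductive group scheme over $\mathbb Z_p$ with generic fibre $G$. Let $\mathcal G'$ be the simply connected cover of its derived group. Let $V$ be a faithful representation of $G$, and let $(v_\alpha)$ be the family of all $G$-invariant tensors in $\mathcal T(V)$. The stabilizer of this family is $G$ ([De, Prop. 3.1]). Let $T\subset V$ be an *arbitrary* $\mathbb Z_p$-lattice; it need not be stable under $\mathcal G$.

**1.1.1. Definition.** The *crystalline range* $\mathcal R(T)$ is the set of $W$-lattices $\Lambda\subset V_B$ with the following property. There exist $K$ and a crystalline representation $\rho:\mathrm{Gal}(K)\to G(\mathbb Q_p)$ which preserves $T$, such that $(M(T),(t_\alpha))\cong(\Lambda,(v_\alpha))$.

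The set $\mathcal R(T)$ is stable under $G(B)$. The isomorphism (1) exists for all $\rho$ if and only if $\mathcal R(T)=G(B)T_W$.

The lattices between $p^nT_W$ and $p^{-n}T_W$ are the $k$-points of the perfection of a projective variety (Subsection 2.5). For large $n$ this variety contains the orbits $\mathcal G(W)T_W$ and $\mathcal G'(W)T_W$. Let $Z(T)$ and $Z'(T)$ be the sets of $k$-points of their closures.

**1.2. Main Theorem.** *We have*
$$G(B)\,Z'(T)\ \subseteq\ \mathcal R(T)\ \subseteq\ G(B)\,Z(T).$$
*In particular, if $G$ is semisimple and simply connected, then $\mathcal R(T)=G(B)\,Z(T)$.*

Thus, for such $G$, the crystalline lattice is a degeneration of the étale lattice, and every degeneration occurs. Equality also holds if $p>2$, $G=\mathbf{GSp}_{2g}$, and the centre acts on $V$ by scalars, since the two orbits then coincide. It can fail for tori (Remark 4.4). Here is a special case.

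**1.3. Corollary.** *Suppose that $G$ is semisimple and simply connected. Let $P$ be a $\mathcal G$-stable lattice in a faithful representation. Let $U\subseteq P/pP$ be any subspace, with preimage $P_U\subseteq P$. Let $U_0$ be any $k$-point of the closure of the $\mathcal G(k)$-orbit of $U_k$ in the Grassmannian. Then there exist a crystalline $\rho:\mathrm{Gal}(K)\to G(\mathbb Q_p)$ which preserves $P$ and $P_U$, and a tensor preserving isomorphism $M(P)\cong P_W$ which takes $M(P_U)$ onto the preimage of $U_0$.*

In the Main Theorem the field and the weights vary. Once they are fixed, the degeneration is bounded independently of the rank and of the tensors. Put
$$\delta(e):=\sum_{j\ge0}\min\Big\{1,\frac{e}{(p-1)p^j}\Big\}.$$
For a valuation ring $O$ and a real number $s\geq 0$, we write $p^sO$ for the ideal of elements of valuation at least $s$.

**1.4. Theorem.** **(a)** *Given $K$, there exist a valued field $L\supseteq B$ and an isomorphism of tensor functors $\iota:M(T)_L\xrightarrow{\sim}T_L$ on the category of all lattices in crystalline representations of $\mathrm{Gal}(K)$, such that*
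$$p^{h\delta(e)}T_{O_L}\subseteq\iota(M(T)_{O_L})\subseteq T_{O_L}\tag{2}$$
*whenever $T$ has weights in $[0,h]$. For finitely many lattices, endowed with all their Galois invariant tensors, one can take $L=\bar B$.*

**(b)** *Suppose that $e$ divides $p-1$, or that $K=B(\mu_{p^n})$ with $n\geq1$. Let $\delta'<\delta(e)$. Then there exist $h$ and a lattice $T$ with weights in $[0,h]$ for which no tensor preserving isomorphism, over any valued field, satisfies (2) with $\delta'$ in place of $\delta(e)$.*

For example, let $X$ be a smooth proper formal scheme over $O_K$ with torsion-free crystalline cohomology. By (a) and [BMS, Thm. 14.6], there is an injective homomorphism of graded rings
$$H^*_{\rm crys}(X_k/W)\otimes_W\bar W\to H^*_{\text{ét}}(X_{\bar B},\mathbb Z_p)\otimes_{\mathbb Z_p}\bar W$$
whose cokernel in degree $i$ is killed by $p^{i\delta(e)}$.

Our last result concerns $p$-divisible groups, which are the setting of [Va].

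**1.5. Theorem.** *Let $G$, $V$, and $T$ be as in Subsection 1.1. Suppose that $G$ is generated by the conjugates of a cocharacter $\mu$ which has weights $0$ and $1$ on $V$. The following statements are equivalent.*

**(i)** *Let $D$ be a $p$-divisible group over some $O_K$. Suppose that $H^1(D)$ is identified with a lattice $T'\subset V$ such that $T'_W\in G(B)T_W$, and that $\mathrm{Gal}(K)$ acts through $G(\mathbb Q_p)$. Then (1) exists for $T'$.*

**(ii)** *Statement (i) holds for those $D$ which are isogenous to a sum of copies of $\mathbb Q_p/\mathbb Z_p$ and $\mu_{p^\infty}$.*

**(iii)** *The stabilizer of $T_W$ in $G(B)$ contains an Iwahori subgroup.*

**1.6. On literature and motivation.** The isomorphism (1) transports the level structure at $p$ of a Shimura variety to its special fibre. Vasiu [Va] proves that it exists for $p$-divisible groups over $W$ with arbitrary tensors, under an extra hypothesis if $p=2$. For arbitrary ramification it is known when the tensors define a reductive group scheme (Kisin [Ki]) or a parahoric one (Kisin–Pappas [KP], Anschütz [An]).

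Theorem 1.5 is a converse to these results. Its implication (iii) $\Rightarrow$ (i) is contained in them. The implication (ii) $\Rightarrow$ (iii) is an arithmetic counterpart of Richarz's characterization of parahoric groups by ind-properness [Ri].

The second inclusion of the Main Theorem is a semicontinuity statement, in the spirit of [BMS] and of the specialization map of [An]. The new part is the first inclusion. It comes from Theorem 3.1, which says that, for simply connected groups, crystalline Breuil–Kisin–Fargues modules satisfy no constraint modulo $p^n$ if $K$ may vary. For $K=B$ there are strong constraints; see Bhatt–Gee–Kisin [BGK]. Our proof combines Dwork's trick with Colmez's density theorem [Co1]. It also uses the familiar correspondence between filtrations and Galois stable $B_{\rm dR}^+$-lattices (cf. [FF, Ch. 10]).

Bounds of a linear nature for the failure of integral comparison are due to Bondarko [Bo], Liu [Li], Vasiu–Zink [VZ], and Gabber–Li [GL]. Theorem 1.4 treats all tensors at once. Its part (a) is obtained by evaluating the comparison maps of [BMS] and [BS2] at one suitable valuation. The use of divided powers there goes back to Berthelot–Ogus [BO].

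We point out what is not proved. We do not determine the crystalline range for fixed weights, and we do not claim that the representations in the Main Theorem come from geometry. The isomorphism of Theorem 1.4 is defined only over a ramified extension, so it does not reprove [Va]. We do not know whether $\delta(e)$ is optimal for the remaining fields $K$.

**1.7. On contents.** Section 2 collects prerequisites and computes $M(T)$ for sums of powers of $\chi$. Section 3 proves the approximation theorem. Section 4 deduces the Main Theorem and Corollary 1.3. Theorems 1.4 and 1.5 are proved in Sections 5 and 6.

## 2. Preliminaries

**2.1. Conventions and notations.** Let $C$ be the completion of $\bar B$, and let $F$ be its tilt. Put $A:=W(O_F)$, with Frobenius automorphism $\varphi$. We choose compatible systems $p^\flat$ and $\epsilon$ of $p$-power roots of $p$ and of unity, the latter primitive. Put
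$$u:=[p^\flat],\qquad \xi:=p-u,\qquad\tilde\xi:=\varphi(\xi),\qquad\eta:=[\epsilon]-1,\qquad t:=\log[\epsilon].$$
Both $\xi$ and $\eta/\varphi^{-1}(\eta)$ generate the kernel of $\theta:A\to O_C$. Each of $\xi$, $\eta$, and $t$ is a uniformizer of $B_{\rm dR}^+$, while $\varphi^{-1}(\eta)$ is a unit of this ring. The map $A\to W$ induced by $O_F\to k$ kills $u$ and $\eta$. We have
$$A=A[\tfrac1p]\cap W(F).\tag{3}$$

**2.2. Breuil–Kisin–Fargues modules.** Such a module is a finite free $A$-module $N$ with an isomorphism $(\varphi^*N)[1/\tilde\xi]\cong N[1/\tilde\xi]$. Put $T:=(N_{W(F)})^{\varphi=1}$. Then $N[\frac1\eta]=T_{A[1/\eta]}$ inside $T_{W(F)}$ ([BMS, Lem. 4.26]). By Fargues' theorem ([BMS, Thm. 4.28]), the functor $N\mapsto(T,N_{B^+_{\rm dR}})$ is an equivalence onto the category of pairs formed by a finite free $\mathbb Z_p$-module $T$ and a $B^+_{\rm dR}$-lattice $\Xi\subset T_{B_{\rm dR}}$.

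If $T$ is a lattice in a crystalline representation, let $N(T)$ be the module which corresponds to $\Xi=D_{\rm cris}(T[\frac1p])\otimes_BB_{\rm dR}^+$. It is the Frobenius twisted extension to $A$ of the Breuil–Kisin module of $T$ ([BMS, Prop. 4.34]). We put
$$M(T):=N(T)\otimes_AW.$$
A Galois invariant tensor $v_\alpha$ lies in $\mathcal T(N(T))[\frac1p]$, and $t_\alpha$ is its image in $\mathcal T(M(T))[\frac1p]$.

If $T$ has weights in $[0,h]$, then $\xi^hT_{B_{\rm dR}^+}\subseteq\Xi\subseteq T_{B_{\rm dR}^+}$. The outer lattices correspond to $\eta^hT_A$ and $T_A$. By full faithfulness,
$$\eta^hT_A\subseteq N(T)\subseteq T_A.\tag{4}$$

**2.3. Graded lattices.** Let $\lambda$ be a cocharacter of $\mathbf{GL}_V$, with weight spaces $V_j$ and projections ${\rm pr}_j$. For a lattice $T\subset V$ put
$${\rm gr}_\lambda T:=\bigoplus_j{\rm pr}_j\Big(T\cap\bigoplus_{i\le j}V_i\Big).$$
This lattice has the same volume as $T$.

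**2.3.1. Lemma.** *Let $\mathrm{Gal}(K)$ act on $V$ by $\lambda\circ\chi^{-1}$, and suppose that it preserves $T$. For every family $(v_\alpha)$ of tensors fixed by $\lambda$, we have $(M(T),(t_\alpha))\cong(({\rm gr}_\lambda T)_W,(v_\alpha))$.*

*Proof:* Choose a basis $(x_l)$ of $T$ adapted to the filtration by the modules $T\cap\bigoplus_{i\le j}V_i$. Write $x_l=\sum_{i\le j(l)}x_{l,i}$ with $x_{l,i}\in V_i$, so that the $x_{l,j(l)}$ form a basis of ${\rm gr}_\lambda T$.

The $A$-span of the elements $\eta^{j(l)}x_l$ is a Breuil–Kisin–Fargues module. The associated pair is $(T,\bigoplus_j\xi^jV_j\otimes B_{\rm dR}^+)$, so this module is $N(T)$. The element $\lambda(\eta)^{-1}$ fixes each $v_\alpha$ and takes $\eta^{j(l)}x_l$ to $\sum_i\eta^{j(l)-i}x_{l,i}$. It therefore identifies $N(T)[\frac1p]$ with $V_{A[1/p]}$. Under $A\to W$ the last sum specializes to $x_{l,j(l)}$. $\square$

**2.4. Period rings.** Let $A_{\max}$ be the $p$-adic completion of $A[u/p]$, and put $B_{\max}:=A_{\max}[\frac1p,\frac1t]\subset B_{\rm dR}$. In $A_{\max}$ the element $\tilde\xi$ is $p$ times a unit, and $\eta$ divides $t$. We use two standard facts ([Co2, Ch. III]): we have $B_{\max}^{\varphi=1}\cap B_{\rm dR}^+=\mathbb Q_p$, and $B_{\max}$ computes $D_{\rm cris}$.

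We also use Colmez's theorem [Co1]: for each $r\ge1$, the field $\bar B$ is dense in the $p$-adic Banach ring $B_{\rm dR}^+/\xi^r=(A/\xi^r)[\frac1p]$.

**2.5. Varieties of lattices.** Consider the functor which sends a perfect $k$-algebra $R$ to the set of finite projective $W(R)$-modules between $p^nT_{W(R)}$ and $p^{-n}T_{W(R)}$. It is represented by the perfection of a projective $k$-scheme. Likewise, the affine flag variety of $G$ is an increasing union of perfections of projective $k$-schemes. See [Zh] and [BS1].

## 3. Crystalline approximation

Fix a closed immersion $\mathcal G\subset\mathbf{GL}_{T_0}$, where $T_0=\mathbb Z_p^m$. We view points of $\mathcal G$ as matrices, and we write ${\rm Mat}(R)$ for the ring of $m\times m$ matrices over $R$.

Call an element $a\in\mathcal G(W(F))$ *crystalline* if there is a crystalline $\rho:\mathrm{Gal}(K)\to\mathcal G(\mathbb Z_p)$, for some $K$, such that $N(T_0)=a\,T_{0,A}$.

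**3.1. Theorem.** *If $\mathcal G$ is semisimple and simply connected, then every $a_0\in\mathcal G(W(F))$ is congruent modulo any given $p^n$ to a crystalline element.*

The proof occupies this section. We lift the Frobenius matrix $a_0^{-1}\varphi(a_0)$ modulo $p^n$ to the matrix of a Breuil–Kisin–Fargues module. We then perturb it $u$-adically until its de Rham period is algebraic over $B$.

**3.2. The Frobenius matrix.** Let $A^0:=W+\bigcup_ju^{1/p^j}A$. This subring of $A$ contains $\tilde\xi$ and surjects onto $A/p^n$. Hence $A^0[1/\tilde\xi]$ surjects onto $W_n(F)$.

Since $\mathcal G$ is split and simply connected and $W_n(F)$ is local, the group $\mathcal G(W_n(F))$ is generated by root elements. Lifting these, we find
$$c\in\mathcal G(A^0[1/\tilde\xi])\quad\text{with}\quad c\equiv a_0^{-1}\varphi(a_0)\pmod{p^n}.$$
Let $b\in G(B)$ be the image of $c$ under $A[1/\tilde\xi]\to B$.

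For $s\ge1$ let $U_s:={\rm Ker}(\mathcal G(A)\to\mathcal G(A/u^s))$. For $\kappa\in U_1$ put $c_\kappa:=c\,\varphi(\kappa)$. By the definition of $A^0$, there exist an integer $d\geq1$ and a number $\varepsilon=p^{-j}$, both independent of $\kappa$, such that
$$c_\kappa^{\pm1},\ b^{\pm1}\in p^{-d}{\rm Mat}(A_{\max}),\qquad c_\kappa^{\pm1}-b^{\pm1}\in p^{-d}u^\varepsilon{\rm Mat}(A_{\max}).\tag{5}$$

**3.2.1. Lemma.** *If $s$ is large and $\kappa\in U_s$, then there exists $x\in\mathcal G(A)$ such that $c_\kappa=x\,c\,\varphi(x)^{-1}$ in $\mathcal G(W_n(F))$.*

*Proof:* Choose $d'$ such that $u^{d'}c^{\pm1}$ modulo $p^n$ have entries in $W_n(O_F)$. Suppose that $(p-1)s>2d'$. Consider the set of $x\in\mathcal G(W_n(O_F))$ with $x\equiv1$ modulo $u^s$. The map $x\mapsto c\,\varphi(\kappa x)\,c^{-1}$ preserves this set. For $j\ge s$ it takes a congruence modulo $u^j$ to one modulo $u^{pj-2d'}$, and $pj-2d'>j$. Thus it has a fixed point. Any lift of this point to $\mathcal G(A)$ will do. $\square$

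**3.3. Lemma.** *There exist a constant $d_1$ and elements $y_\kappa\in G(A_{\max}[\frac1p])$, for $\kappa\in U_1$, such that:*

**(a)** $c_\kappa\varphi(y_\kappa)=y_\kappa b$ *and* $y_\kappa^{\pm1}\in p^{-d_1}{\rm Mat}(A_{\max})$;

**(b)** *if $s\ge d$ and $\kappa'\equiv\kappa$ modulo $u^s$, then $y_{\kappa'}-y_\kappa\in p^{ps-2d-d_1}{\rm Mat}(A_{\max})$.*

*Proof:* Put $P_j:=c_\kappa\varphi(c_\kappa)\cdots\varphi^{j-1}(c_\kappa)$ and $Q_j:=b\varphi(b)\cdots\varphi^{j-1}(b)$. Put $y_j:=P_jQ_j^{-1}$. By (5),
$$y_{j+1}-y_j=P_j\,\varphi^j(c_\kappa-b)\,Q_{j+1}^{-1}\in p^{-(2j+2)d}u^{\varepsilon p^j}{\rm Mat}(A_{\max}).$$
The same estimate holds for the inverses. Since $u\in pA_{\max}$, the sequences $y_j^{\pm1}$ converge and have denominators bounded by some $p^{d_1}$, uniformly in $j$ and $\kappa$. The limit $y_\kappa$ satisfies (a).

We use primes for the objects attached to $\kappa'$. Then
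$$y'_j-y_j=\sum_{i<j}P'_i\,\varphi^i(c_{\kappa'}-c_\kappa)\,\varphi^{i+1}(y_{j-i-1})\,Q_{i+1}^{-1}.$$
We have $c_{\kappa'}-c_\kappa\in p^{-d}u^{ps}{\rm Mat}(A_{\max})$. So the $i$-th term is divisible by $p$ to the power $p^{i+1}s-(2i+2)d-d_1$. As $s\ge d$ and $p^{i+1}-p\ge2i$, this exponent is at least $ps-2d-d_1$. This proves (b). $\square$

**3.4. The period map.** By the Cartan decomposition we can write
$$\varphi^{-1}(c)^{-1}=g_1\lambda(\xi)g_2,$$
where $g_1,g_2\in G(B_{\rm dR}^+)$ and $\lambda$ is a cocharacter of $\mathcal G$. Let $r\ge1$ be at least as large as every difference of two weights of $\lambda$ on $T_0$.

Put $R_0:=A/\xi^r$ and $R:=R_0[\frac1p]=B_{\rm dR}^+/\xi^r$. From $p=u+\xi$ we get
$$p^{s+r}\in u^sR_0,\qquad u^{s+r}\in p^sR_0,\tag{6}$$
and we also get that the image of $A_{\max}$ in $R$ lies in $p^{-r}R_0$. Define
$$\Pi:U_1\to G(R),\qquad\Pi(\kappa):=\kappa\,y_\kappa.$$

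**3.4.1. Proposition.** *For each $s_0$, the set $\Pi(U_{s_0})$ is a neighbourhood of $\Pi(1)$ in $G(R)$.*

*Proof:* We may enlarge $s_0$. Let $g\in G(R)$ satisfy $g\,\Pi(1)^{-1}\equiv1$ modulo $p^{s_0+r}R_0$. The denominators of $g^{\pm1}$ are bounded independently of $g$ and $s_0$. For $s\ge s_0$ we construct $\kappa_s\in U_{s_0}$ such that
$$g\,\Pi(\kappa_s)^{-1}\equiv1\pmod{p^{s+r}R_0},\qquad\kappa_{s+1}\equiv\kappa_s\pmod{u^s}.$$

Start with $\kappa_{s_0}:=1$. Suppose that $\kappa_s$ is given. By (6), the element $g\,\Pi(\kappa_s)^{-1}$ lies in $\mathcal G(R_0)$ and is congruent to $1$ modulo $u^s$. It therefore lies in the big cell. Lifting its coordinates, we lift it to an element $\kappa'\in U_s$. Put $\kappa_{s+1}:=\kappa'\kappa_s$. Then $\Pi(\kappa_{s+1})=g\,y_{\kappa_s}^{-1}y_{\kappa_{s+1}}$, and so
$$g\,\Pi(\kappa_{s+1})^{-1}=g\,y_{\kappa_{s+1}}^{-1}y_{\kappa_s}\,g^{-1}.$$
By Lemma 3.3 this is congruent to $1$ modulo $p^{ps-d_2}R_0$, for a constant $d_2$ independent of $s$, $s_0$, and $g$. If $s_0$ is large, then $ps-d_2\ge s+1+r$. This completes the induction.

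The $\kappa_s$ converge $u$-adically to some $\kappa\in U_{s_0}$. By (6) and Lemma 3.3 (b), we have $\Pi(\kappa)=g$. $\square$

**3.5. End of the proof of Theorem 3.1.** The group $G$ is covered by translates of the big cell, which are open subschemes of an affine space. The ring $R$ is local. Thus Colmez's theorem shows that $G(\bar B)$ is dense in $G(R)$.

Take $s$ as in Lemma 3.2.1. By Proposition 3.4.1 there exist $\kappa\in U_s$, a field $K$, and $\gamma\in G(K)$ such that
$$\Pi(\kappa)=g_1\gamma^{-1}\quad\text{in }G(R).\tag{7}$$

By Lang's theorem there exists $a\in\mathcal G(W(F))$ with $a^{-1}\varphi(a)=c_\kappa$. If $x$ is as in Lemma 3.2.1, then $a_0x^{-1}$ solves the same equation modulo $p^n$. Two such solutions differ on the left by an element of $\mathcal G(\mathbb Z/p^n)$. Multiplying $a$ by an element of $\mathcal G(\mathbb Z_p)$, we arrange that $ax\equiv a_0$ modulo $p^n$. Since $ax\,T_{0,A}=a\,T_{0,A}$, it suffices to show that $a$ is crystalline.

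The module $N:=a\,T_{0,A}$ is a Breuil–Kisin–Fargues module, because $c_\kappa\in\mathcal G(A[1/\tilde\xi])$. Its associated $\mathbb Z_p$-module is $T_0$. Hence $a\in\mathcal G(A[\frac1\eta])$ by Subsection 2.2. Put
$$\omega:=y_\kappa^{-1}a^{-1}\in G(B_{\max}).$$
Lemma 3.3 (a) gives $b\,\varphi(\omega)=\omega$.

Next, we have $a=\varphi^{-1}(a)\,\varphi^{-1}(c)\,\kappa$, and $\varphi^{-1}(a)\in G(B_{\rm dR}^+)$ because $\varphi^{-1}(\eta)$ is a unit of $B_{\rm dR}^+$. Using (7) and the choice of $r$, we get
$$\omega\in(\kappa y_\kappa)^{-1}g_1\lambda(\xi)\,G(B_{\rm dR}^+)=\gamma\,\lambda(t)\,G(B_{\rm dR}^+).$$
The last coset is stable under $\mathrm{Gal}(K)$.

For $\tau\in\mathrm{Gal}(K)$ put $\rho(\tau):=\omega^{-1}\tau(\omega)$. This element lies in $G(B_{\rm dR}^+)$. It is also fixed by $\varphi$, since $\tau(b)=b$. By Subsection 2.4 it lies in $G(\mathbb Q_p)$. Thus $\rho$ is the action of $\mathrm{Gal}(K)$ on the $\mathbb Q_p$-span of the columns of $\omega$, and so it is a continuous homomorphism. After enlarging $K$, it takes values in $\mathcal G(\mathbb Z_p)$.

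We have $\rho(\tau)\,\tau(\omega^{-1})=\omega^{-1}$. Hence the columns of $\omega^{-1}$ form a Galois invariant basis of $T_0\otimes B_{\max}$. So $\rho$ is crystalline, with $D_{\rm cris}=a\,y_\kappa\,T_{0,B}$. As $y_\kappa\in G(B_{\rm dR}^+)$, we get $D_{\rm cris}\otimes_BB_{\rm dR}^+=N_{B_{\rm dR}^+}$. By Fargues' theorem, $N=N(T_0)$. $\square$

## 4. Proof of the Main Theorem

**4.1. The family of lattices.** Let $a\in\mathcal G(W(F))$ be crystalline, with associated representation $\rho$. Enlarge $K$ so that $\rho$ preserves $T$.

The representation $V$ is a direct summand of a finite sum of tensor constructions on $T_0[\frac1p]$. Hence $N(T)[\frac1p]=a\,V_{A[1/p]}$. Also $N(T)_{W(F)}=T_{W(F)}$. By (3), the free $A$-module $a^{-1}N(T)$ equals
$$\mathcal L_a:=V_{A[1/p]}\cap a^{-1}T_{W(F)}.$$
Since $a$ fixes each $v_\alpha$, we obtain
$$(M(T),(t_\alpha))\cong(\mathcal L_a\otimes_AW,(v_\alpha)).\tag{8}$$
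The module $\mathcal L_a$ is an $O_F$-point of a variety of lattices, and its generic point is $a^{-1}T_{W(F)}$.

We did not use that $V$ is faithful. So the same discussion applies to crystalline elements of $\mathcal G'(W(F))$.

**4.2. The second inclusion.** Let $\rho$ be as in Definition 1.1.1. After enlarging $K$, it takes values in $\mathcal G(\mathbb Z_p)$. By [Ki, Props. (1.3.2) and (1.3.4)], the reductive group $\mathcal G\subset\mathbf{GL}_{T_0}$ is the stabilizer of a family of tensors, and the Breuil–Kisin module of $T_0$ has a trivialization which respects them. Thus $N(T_0)=a\,T_{0,A}$ with $a\in\mathcal G(A[\frac1\eta])$, and this $a$ is crystalline.

The generic point of $\mathcal L_a$ lies in the orbit of $T$. So its special point lies in $Z(T)$. By (8), $\mathcal R(T)\subseteq G(B)Z(T)$.

**4.3. The first inclusion.** Let $\Lambda\in Z'(T)$. There is an $O_F$-point $\mathcal L$ of the variety of lattices whose special point is $\Lambda$ and whose generic point lies in the $\mathcal G'$-orbit of $T$. Indeed, if $\Lambda$ lies in the orbit, take the constant point. Otherwise choose a curve through $\Lambda$ whose generic point lies in the orbit. Complete its normalization at a point above $\Lambda$, and embed the resulting ring $k[[z]]$ in $O_F$ by $z\mapsto p^\flat$.

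Since $F$ is algebraically closed, we can write $\mathcal L_{W(F)}=a_0^{-1}T_{W(F)}$ with $a_0\in\mathcal G'(W(F))$. Choose $n$ such that every element of $\mathcal G'(W(F))$ congruent to $1$ modulo $p^n$ preserves $T_{W(F)}$.

By Theorem 3.1 there is a crystalline $a\equiv a_0$ modulo $p^n$. Then $a^{-1}T_{W(F)}=\mathcal L_{W(F)}$, and so $\mathcal L_a=\mathcal L$ by (3). Compose the associated representation with $\mathcal G'\to\mathcal G$. Now (8) gives $\Lambda\in\mathcal R(T)$. This proves the Main Theorem.

For Corollary 1.3, apply the Main Theorem to $T=P\oplus P_U$ in $V=P[\frac1p]\oplus P[\frac1p]$. The set $Z(T)$ is then the closure of the orbit of $U_k$ in the Grassmannian. The tensors include the two projectors and the identification of the two summands. $\square$

**4.4. Remark.** Let $G=\mathbb G_m$ act on $\mathbb Q_p^2$ with weights $0$ and $1$, and let $T=\{(x,y)\in\mathbb Z_p^2\mid x\equiv y \bmod p^2\}$. As $k$ is algebraically closed, every crystalline character $\mathrm{Gal}(K)\to\mathbb Q_p^\times$ is a power of $\chi$. By Lemma 2.3.1, $\mathcal R(T)$ consists of $G(B)T_W$ and of graded lattices.

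The orbit $\mathcal G(W)T_W$ is an affine surface, so its boundary is a curve. This curve misses $G(B)T_W$, all of whose $\mathcal G(W)$-orbits are surfaces. It contains only finitely many graded lattices. Thus the second inclusion of the Main Theorem is strict here.

## 5. Fixed ramification

**5.1. A crystalline prism.** Let $\pi$ be a uniformizer of $K$, with Eisenstein polynomial $E\in W[X]$. Put $w:=[\pi^\flat]$. Then $E(w)$ generates $\xi A$.

Let $A_\pi$ be the $p$-adic completion of the subring $A[w^j/j!:j\ge1]$ of $A[\frac1p]$. For $j\ge1$, both $\varphi(w^j/j!)$ and $(w^j/j!)^p$ lie in $pA_\pi$. So $\varphi$ extends to a Frobenius lift of the $p$-torsion-free ring $A_\pi$, and $(A_\pi,(p))$ is a prism.

The element $\varphi(E(w))$ is $p$ times a unit of $A_\pi$. Hence $\varphi$ defines a map of prisms $(A,(\xi))\to(A_\pi,(p))$. The resulting map $O_K\to A_\pi/p$ kills $\pi$, because $w^p\in pA_\pi$. Therefore $\varphi:(W,(p))\to(A_\pi,(p))$ is also a map of prisms over $O_K$.

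By [BS2], lattices $T$ in crystalline representations of $\mathrm{Gal}(K)$ form a tensor category equivalent to that of prismatic $F$-crystals $\mathcal E$ on $O_K$. The value of $\mathcal E$ on the Breuil–Kisin prism is the Breuil–Kisin module of $T$. Thus $N(T)=\varphi^*\mathcal E(A,(\xi))$ and $M(T)=\varphi^*\mathcal E(W,(p))$. The crystal property gives isomorphisms of tensor functors
$$M(T)\otimes_WA_\pi\cong\mathcal E(A_\pi,(p))\cong N(T)\otimes_AA_\pi.\tag{9}$$

**5.2. Proof of Theorem 1.4 (a).** Normalize the valuation of $F$ by $v(p^\flat)=1$. The formula
$$\nu\Big(\sum_j[a_j]p^j\Big):=\min_j\Big\{j+\frac e{p-1}\,v(a_j)\Big\}$$
defines a valuation on $A$, namely a Gauss valuation of [FF, Sect. 1.4]. Let $L$ be the completion of the field of fractions of $A$ for $\nu$. We have $\nu(w)=\frac1{p-1}$, and so $\nu(w^j/j!)\ge0$. Thus $A\to O_L$ extends to $A_\pi$.

We compute $\nu(\eta)$. From the definition,
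$$\nu(\varphi^{-j}(\xi))=\min\Big\{1,\frac e{(p-1)p^j}\Big\}.$$
Up to a unit of $A$, we have $\eta=\xi\,\varphi^{-1}(\xi)\cdots\varphi^{1-j}(\xi)\,\varphi^{-j}(\eta)$. Moreover $0\le\nu(\varphi^{-j}(\eta))\le\frac e{p-1}\,p^{-j}v(\epsilon-1)$, which tends to $0$. Hence $\nu(\eta)=\delta(e)$.

By (9) and the equality $N(T)[\frac1\eta]=T_{A[1/\eta]}$, we get an isomorphism of tensor functors $\iota:M(T)_L\to T_L$. It takes $M(T)_{O_L}$ onto $N(T)_{O_L}$. Now (2) follows from (4).

For finitely many lattices, the requirement that $\iota$ preserve the tensors is given by finitely many polynomial equations over $B$ in the entries of $\iota^{\pm1}$. Since $\delta(e)\in\mathbb Q$, the requirement (2) is given by finitely many valuation inequalities over $\bar B$. This system has a solution in a valued extension of $\bar B$. By A. Robinson's model completeness theorem for algebraically closed valued fields, it has a solution in $\bar B$. $\square$

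**5.3. Proof of Theorem 1.4 (b).** If $K=B(\mu_{p^n})$, put $d:=1$. If $e$ divides $p-1$, then $K\subseteq B(\mu_p)$, and we put $n:=1$ and $d:=(p-1)/e$. In both cases $\chi^d$ takes values in $1+p^n\mathbb Z_p$, and
$$\delta(e)=\frac1d\Big(n+\frac1{p-1}\Big).$$

Let $V$ be the space of polynomials $f\in\mathbb Q_p[z]$ of degree at most $m$. Let $\tau\in\mathrm{Gal}(K)$ act by $f(z)\mapsto f(\chi(\tau)^{-d}z)$. The weights lie in $[0,h]$, where $h:=dm$. Let $T$ be the Galois stable lattice of those $f$ which take integral values on $1+p^n\mathbb Z_p$.

The projector $q:f\mapsto f(0)$ is a Galois invariant tensor. By Lemma 2.3.1 its crystalline counterpart preserves $M(T)$. Hence, if (2) holds with $\delta'$, then $p^{h\delta'}q$ preserves $T_{O_L}$.

The lattice $T$ contains
$$f=\binom{(z-1)/p^n}{m}=\frac{1}{p^{nm}m!}\prod_{i=0}^{m-1}(z-1-ip^n).$$
The constant $q(f)$ has valuation $-nm-v(m!)$, while the constants in $T_{O_L}$ are integral. Thus $dm\delta'\ge nm+v(m!)$. As $v(m!)/m\to\frac1{p-1}$, this fails for large $m$. $\square$

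## 6. The case of $p$-divisible groups

We prove Theorem 1.5. Let $\mathcal O$ be the set of $\mathbb Z_p$-lattices $T'\subset V$ such that $T'_W\in G(B)T_W$. The three statements depend only on $\mathcal O$. Clearly (i) implies (ii).

**6.1. Proof that (iii) implies (i).** Let $T'\in\mathcal O$, and let $I$ be an Iwahori subgroup which stabilizes $T'_W$. The map $gI\mapsto gT'_W$ is a morphism from the affine flag variety. The image of $\mathcal G(W)$ in that variety lies in a proper closed subscheme. The image of this subscheme in a variety of lattices is closed, so $Z(T')\subseteq G(B)T'_W$. Now apply the second inclusion of the Main Theorem. $\square$

From now on we assume (ii).

**6.2. Reduction to a graded lattice.** Let $S$ be a split maximal torus of $\mathcal G$. We may assume that $\mu$ factors through $S$. Let $\mu_1,\dots,\mu_r$ be its Weyl conjugates. They span $X_*(S)_{\mathbb Q}$, because the conjugates of $\mu$ generate $G$.

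Let $T'\in\mathcal O$. For large $K$, the representation $\mu_i\circ\chi^{-1}$ preserves $T'$. Then $T'=H^1(D)$ for some $D$ as in (ii). By Lemma 2.3.1,
$${\rm gr}_{\mu_i}T'\in\mathcal O\quad\text{for all }T'\in\mathcal O\text{ and all }i.\tag{10}$$
The operation ${\rm gr}_{\mu_i}$ preserves the property of being graded for $\mu_j$. Applying these operations in turn, we may assume that $T$ is the direct sum of its intersections with the weight spaces of $S$.

Let $(X_\alpha)$ be the root vectors of a Chevalley basis of $\mathfrak g:={\rm Lie}(G)$. For each root $\alpha$ there is an index $i$ with $\langle\alpha,\mu_i\rangle=1$. Hence $X_\alpha^2=0$ on $V$, and the root group of $\alpha$ is $x\mapsto1+xX_\alpha$. Let $f(\alpha)$ be the least integer such that $p^{f(\alpha)}X_\alpha$ preserves $T$.

**6.3. Lemma.** *For each root $\alpha$ we have $f(\alpha)+f(-\alpha)\le1$.*

*Proof:* Suppose not. Put $X:=p^{f(\alpha)-1}X_\alpha$, $Y:=p^{1-f(\alpha)}X_{-\alpha}$, and $H:=[X,Y]$. These form an $\mathfrak{sl}_2$-triple. If $x\in\mathbb Q_p$ and either $xX$ or $xY$ preserves $T$, then $x\in p\mathbb Z_p$.

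Choose $\lambda=\mu_i$ with $\langle\alpha,\lambda\rangle=1$. Let $q\in\mathfrak g$ be its derivative, which is the projector onto the weight $1$ subspace. Put
$$T':=(1+X)T,\qquad T'':={\rm gr}_\lambda T'.$$
Both lattices lie in $\mathcal O$, by (10).

For a lattice $\Lambda\subset V$ put $\mathfrak a(\Lambda):=\mathfrak g\cap{\rm End}(\Lambda)$. The adjoint representation has determinant $1$, so the volume of $\mathfrak a(\Lambda)$ is constant on $\mathcal O$. The cocharacter $\lambda$ grades $\mathfrak g$ in degrees $-1$, $0$, and $1$. By the definition of ${\rm gr}_\lambda$ we have ${\rm gr}_\lambda\mathfrak a(T')\subseteq\mathfrak a(T'')$. These two lattices have the same volume, so they are equal.

We have $q\in\mathfrak a(T'')$. Therefore $q+Y_1\in\mathfrak a(T')$ for some $Y_1$ of degree $-1$. Equivalently,
$$(1-X)(q+Y_1)(1+X)\in\mathfrak a(T).$$
Let $yY$ be the component of $Y_1$ in the root space of $-\alpha$. We have
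$$(1-X)q(1+X)=q+X,\qquad(1-X)Y(1+X)=Y-H-X.$$
The other root components of $Y_1$ contribute nothing to the root spaces of $\pm\alpha$. Since $\mathfrak a(T)$ is graded by $S$, it contains both $(1-y)X$ and $yY$. So $y$ and $1-y$ both lie in $p\mathbb Z_p$. This is a contradiction. $\square$

**6.4. End of the proof of Theorem 1.5.** The stabilizer $\mathcal K\subset G(B)$ of $T_W$ is bounded, so it fixes a point $z$ of the Bruhat–Tits building. Since $\mathcal K$ contains $S(W)$ and $k$ is infinite, $z$ lies in the apartment of $S$. We choose coordinates so that $1+xX_\alpha$ fixes $z$ if and only if $v(x)+\alpha(z)\ge0$.

The numbers $f(\alpha)+\alpha(z)$ and $f(-\alpha)-\alpha(z)$ are non-negative, and their sum is at most $1$ by Lemma 6.3. This has two consequences.

- The group $\mathcal K$ contains $1+xX_\alpha$ whenever $v(x)+\alpha(z)>0$. So it contains the pro-unipotent radical of the parahoric subgroup $P_z$.
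- If $\alpha(z)\in\mathbb Z$, then one of the two numbers is $0$. So the image of $\mathcal K\cap P_z$ in the reductive quotient $\bar P_z$ contains $S(k)$ and at least one root group from each pair $\pm\alpha$ of roots of $\bar P_z$.

Let $\bar H\subseteq\bar P_z$ be the connected closed subgroup generated by $S_k$ and these root groups. A Borel subgroup of $\bar H$ containing $S_k$ contains the unipotent radical of $\bar H$. It also has one root from each pair of opposite roots of the reductive quotient of $\bar H$. So it has one root from each pair of opposite roots of $\bar P_z$, and by dimension it is a Borel subgroup of $\bar P_z$. Its preimage in $P_z$ is an Iwahori subgroup contained in $\mathcal K$. Thus (ii) implies (iii). $\square$
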